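\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Add}[3]{\mathsf{Add}_{#1,#2}^{#3}}
\newcommand{\Forget}[1]{\mathsf{Forget}_{#1}}
\newcommand{\Rename}[2]{\mathsf{Rename}_{#1,#2}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\ts}{\mathsf{ts}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\con}{\curvearrowright}
\newcommand{\AV}{\mathcal{A}^{K,M}_{\mathsf{valid}}}
\newcommand{\AW}{\mathcal{A}^{K}_{\mathsf{word}}}

\title{Checking Realizability Using Truncated Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

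\begin{document}
\maketitle

\begin{abstract}
A run of a timed system can be viewed as a word with additional edges that
constrain the time elapsed between positions. Akshay, Gastin and Krishna
proved that, when such a word is described by a monotonic tree term with $K$
colors and constants below $M$, a tree automaton with $M^{O(K)}$ states can
check whether the constraints are realizable. We give a short, self-contained
proof of this theorem. Our automaton guesses the time between colored
positions, truncated at $M$, and checks that the guesses add up on triples. One
induction, based on the Helly property of subtrees, shows that all guesses
then come from a single time-stamping. The argument also extends to strict
constraints.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} and their extensions with a stack~\cite{AAS12a} are
traditionally analyzed through regions. Akshay, Gastin and
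Krishna~\cite{AGK16,AGK18} proposed another method, modeled on the use of
tree-width for untimed systems~\cite{MP11}. They represent a run as a
\emph{word with timing constraints} (TCW), describe this graph by a term, and
read the term with a tree automaton. Their main theorem
\cite[Theorem~4.2]{AGK18} supplies the part of the method that is common to all
systems. It gives an automaton with $M^{O(K)}$ states checking that a term
denotes a \emph{realizable} TCW, that is, one whose constraints are met by some
time-stamps. Here $K$ is the number of colors and $M$ exceeds all constants.

The automaton of~\cite{AGK18} stores time-stamps modulo $M$, together with bits
telling which differences of residues are accurate. Its correctness rests on an
invariant that provides a realization for every subterm. The hard case is the
union, where two partial words are shuffled. Their realizations need not fit
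together, so a new one is built, and the constraints of both arguments are
verified again for it \cite[Claims~4.3 and~4.5, Lemma~4.4]{AGK18}.

Our contribution is a proof in which subterms are never time-stamped. For two
colored positions $u,v$, the automaton guesses the time $d(u,v)$ between them,
truncated at $M$. For three positions $u<w<v$ that are colored together, it
requires
\[
  d(u,v)=\min\bigl(M,\;d(u,w)+d(w,v)\bigr).
\]
Given an accepting run, we define time-stamps once, on the whole word, by
summing the guesses along successor edges. If $u$ and $v$ are colored together
and are not consecutive, then some position between them is colored together
with both. By induction on the number of positions between $u$ and $v$, every
guess $d(u,v)$ is therefore correct. This induction does not distinguish
between the operations of the term. The same observation about triples rules
out cycles, so checking that a term denotes a word comes down to checking
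degrees.

The ingredients are classical. Rounding time-stamps is the digitization
of~\cite{HMP92}, and is also the first step in~\cite{AGK18}. Identifying all
large values goes back to~\cite{AD94}, and is used for multi-stack systems
in~\cite{AGKR20}. Truncated distances can in fact be computed from the states
of~\cite{AGK18}; what we change is that no other timing information is kept,
and the way correctness is proved. The observation about triples is a form of
the chordality of intersection graphs of subtrees~\cite{Gav74}. Passing from
triangles to paths in a chordal graph is familiar in constraint
satisfaction~\cite{BS99}, where it is used to solve individual systems of
difference constraints~\cite{PWK08}. Everything needed for the main theorem is
proved below.

We know of three other treatments of realizability in this setting. The
conference paper~\cite{AGK16} detects negative cycles. It needs a separate
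argument to bound the weights, and gives a larger automaton. Akshay, Gastin,
Krishna and Sarkar~\cite{AGKS17} use residues and accuracy bits over a
different algebra of terms. Akshay, Gastin, Jug\'e and Krishna~\cite{AGJK19}
define realizability, even with strict constraints, in a propositional dynamic
logic, and then invoke the decision procedure of~\cite{GLL09}. Their formula
has size polynomial in $M$ and that procedure is exponential, so this route
does not provide the bound $M^{O(K)}$.

\section{Graphs and terms for timed behaviors}

We recall the setting of~\cite{AGK18}. Fix a finite alphabet $\Sigma$, which
may contain a silent letter, and integers $K,M\geq2$. Let $\cI$ be the set of
intervals $[a,b]$ and $[a,\infty)$ with $a,b\in\{0,\dots,M-1\}$.

\subsection{Preliminaries: words with timing constraints}

\begin{definition}
A \emph{TCW} is a finite graph $(V,\to,(\con^I)_{I\in\cI},\lambda)$ with vertex
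labeling $\lambda\colon V\to\Sigma$, in which $\to$ is the successor relation
of a linear order $<$ on $V$, and $u\con^I v$ implies $u<v$. Its
\emph{endpoints} are its first and last vertices. A \emph{realization} is a
non-decreasing map $\ts\colon V\to\mathbb{R}_{\geq0}$ such that
$\ts(v)-\ts(u)\in I$ whenever $u\con^I v$. A TCW is \emph{realizable} if it has
a realization.
\end{definition}

\subsection{Preliminaries: special tree terms}

The \emph{special tree terms}~\cite{Cou10} that we consider, called
$(K,M)$-STTs or just terms, are given by
\[
  \tau::=(i,a)\mid\Add{i}{j}{\to}\,\tau\mid\Add{i}{j}{I}\,\tau\mid
  \Forget{i}\,\tau\mid\Rename{i}{j}\,\tau\mid\tau\oplus\tau ,
\]
where $a\in\Sigma$, $I\in\cI$, and $i,j\in\{1,\dots,K\}$ are
\emph{colors}.\footnote{This is the grammar on which the automaton of
\cite[Section~4]{AGK18} operates. Section~3 of that paper also gives a narrower
grammar with $2K$ colors. To obtain the theorem for it, double $K$ and check
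the narrower syntax with a constant number of extra states.}
A term $\tau$ denotes a graph $\sem\tau$ in which some vertices carry a color,
no color being used twice. The colors in use are called \emph{active}.
\begin{itemize}
\item $(i,a)$ is a single vertex with label $a$ and color $i$.
\item $\Add{i}{j}{\to}$ and $\Add{i}{j}{I}$ add a $\to$-edge, respectively a
  $\con^I$-edge, from the vertex of color $i$ to the vertex of color $j$.
  Nothing happens if a color is inactive or the edge is already there.
\item $\Forget{i}$ uncolors the vertex of color $i$, if there is one.
\item $\Rename{i}{j}$ swaps the colors $i$ and $j$.
\item $\oplus$ is disjoint union. It is allowed only when the two arguments
  have no active color in common.
\end{itemize}

\begin{definition}
A term is \emph{monotonic} if each of its unary operations satisfies the
following, where $P$ is the set of active colors of the argument. For
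$\Add{i}{j}{\to}$, the colors $i<j$ are consecutive elements of $P$. For
$\Add{i}{j}{I}$, we have $i<j$. For $\Rename{i}{j}$, the color $i$ is the only
element of $P$ between $i$ and $j$ inclusive.
\end{definition}

Tree automata are finite and nondeterministic, and read terms bottom-up.

\section{Tree automata for validity}

For $t\geq0$, write $\tr t=\min(t,M)$. For all $s,t\geq0$ and $I\in\cI$ we have
\begin{equation}\label{eq:trunc}
  \tr{s+t}=\tr{\tr s+\tr t}
  \qquad\text{and}\qquad
  t\in I\iff\tr t\in I ,
\end{equation}
the latter because the finite endpoints of $I$ are below $M$. Only integer
values will be needed.

\begin{lemma}\label{lem:int}
If $\ts$ is a realization of a TCW, then so is $\lfloor\ts\rfloor$.
\end{lemma}

\begin{proof}
Being a realization is a conjunction of inequalities $\ts(u)\leq\ts(v)+c$ with
$c\in\mathbb Z$. Rounding down preserves each of them.
\end{proof}

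We can now state the theorem.

\begin{theorem}[{\cite[Theorem~4.2]{AGK18}}]\label{thm:main}
One can construct a tree automaton $\AV$ with $M^{O(K)}$ states that accepts a
$(K,M)$-STT $\tau$ if and only if $\tau$ is monotonic, $\sem\tau$ is a
realizable TCW, and the colored vertices of $\sem\tau$ are exactly its
endpoints.
\end{theorem}

We first prove the observation about triples. We then use it to recognize
words, and finally to check their timing constraints.

\subsection{Bags and triangles}

View a term $\tau$ as a tree, and the vertices of its subterms as vertices of
$\sem\tau$. The \emph{bag} of a node is the set of vertices that are colored in
the subterm rooted there. Let $T_v$ be the set of nodes whose bag contains $v$.
Two facts are immediate from the semantics.
\begin{itemize}
\item[(B1)] $T_v$ is a path going up from the leaf that creates $v$. In
  particular, $T_u\cap T_v$ is connected.
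\item[(B2)] The two ends of any edge share a bag.
\end{itemize}

\begin{lemma}\label{lem:triangle}
Let $v_0\to v_1\to\dots\to v_n$ be a walk in $\sem\tau$ with $n\geq2$. If $v_0$
and $v_n$ share a bag, then some bag contains $v_0$, $v_n$ and a vertex $v_k$
with $0<k<n$.
\end{lemma}

\begin{proof}
By (B1), (B2) and the hypothesis, the sets $T_{v_0}$, $T_{v_n}$ and
$T_{v_1}\cup\dots\cup T_{v_{n-1}}$ are connected and pairwise intersect. If two
connected sets share a node $x$, then their top nodes are both ancestors of
$x$, so the deeper top belongs to both sets. Hence the deepest of the three
tops belongs to all three sets.
\end{proof}

Now let $\tau$ be monotonic. Write $u\prec v$ if $u$ and $v$ share a bag in
which $u$ has the smaller color. The choice of this bag does not matter, since
$T_u\cap T_v$ is connected and no operation of $\tau$ changes the relative
order of two vertices that stay colored. Thus $\prec$ is a strict linear order
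on each bag. By monotonicity, every edge $u\to v$ or $u\con^I v$ satisfies
$u\prec v$.

\begin{lemma}\label{lem:order}
If $\tau$ is monotonic, then $\to$ is acyclic in $\sem\tau$. If moreover $\to$
is the successor relation of a linear order $<$, then $\prec$ and $<$ coincide
on every bag, and $\sem\tau$ is a TCW.
\end{lemma}

\begin{proof}
We show that if $u\to^+v$ and $u,v$ share a bag, then $u\prec v$. We use
induction on the length of the walk, the case of one edge being noted above.
For a longer walk, Lemma~\ref{lem:triangle} gives an intermediate vertex $w$ in
a bag with $u$ and $v$. By induction $u\prec w\prec v$ in that bag, so
$u\prec v$.

A cycle would give $u\prec u$, so there is none. Under the second hypothesis,
$<$ is contained in $\prec$ on every bag, so these two linear orders coincide
there. In particular, $u\con^I v$ implies $u<v$.
\end{proof}

\subsection{Checking that a term denotes a word}

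Call $\tau$ \emph{well formed} if it is monotonic and $\sem\tau$ is a TCW whose
colored vertices are exactly its endpoints.

\begin{lemma}\label{lem:word}
The well-formed terms are recognized by a tree automaton $\AW$ with at most
$9^K$ states.
\end{lemma}

\begin{proof}
The \emph{profile} of a term is the tuple $(P,\In,\Out,E)$. Here $P$ is the set
of active colors, $\In$ and $\Out$ are the sets of colors whose vertex has an
incoming, respectively outgoing, $\to$-edge, and $E\subseteq P^2$ lists the
$\to$-edges between colored vertices. The states of $\AW$ are the profiles in
which $E$ contains only pairs $(i,j)$ where $j$ is the successor of $i$ in $P$.
In a state, each color is either inactive or described by three bits, so there
are at most $9^K$ states.

The automaton computes profiles as shown below. It also enforces monotonicity,
which at each node is a condition on the symbol and on $P$.
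\begin{center}
\begin{tabular}{|l|l|l|}
\hline
symbol & condition & new profile\\
\hline
$(i,a)$ & & $(\{i\},\emptyset,\emptyset,\emptyset)$\\
$\Add{i}{j}{\to}$ & $(i,j)\in E$, or ($i\notin\Out$ and $j\notin\In$)
  & put $i$ in $\Out$, $j$ in $\In$, $(i,j)$ in $E$\\
$\Add{i}{j}{I}$ & & unchanged\\
$\Forget{i}$ & $i\notin P$ or $i\in\In\cap\Out$
  & delete $i$ and pairs containing it\\
$\Rename{i}{j}$ & & replace $i$ by $j$\\
$\oplus$ & $P_1\cap P_2=\emptyset$ & componentwise union\\
\hline
\end{tabular}
\end{center}
A state is accepting if $|P\setminus\In|=1$ and $\In\cap\Out=\emptyset$.

Suppose that $\tau$ is accepted. The relation $\to$ is acyclic by
Lemma~\ref{lem:order}, and its in- and out-degrees are at most one by the
condition on $\Add{i}{j}{\to}$. So it partitions the vertices into paths. By
the condition on $\Forget{i}$, the ends of these paths are still colored at the
root. Acceptance then says that there is just one path and that none of its
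inner vertices is colored. By Lemma~\ref{lem:order}, $\tau$ is well formed.

Conversely, let $\tau$ be well formed. The condition on $\Add{i}{j}{\to}$ holds
because $\to$ does not branch. The condition on $\Forget{i}$ holds because only
inner vertices are forgotten, and they receive no edges afterwards. The profile
of every subterm is a state: by Lemma~\ref{lem:order}, an active color strictly
between those of $u$ and $v$ belongs to a vertex strictly between $u$ and $v$,
which is impossible if $u\to v$. Finally, the profile of $\tau$ is accepting.
\end{proof}

\subsection{Checking the timing constraints}

A \emph{table} on a set $P$ of colors assigns a value $d(i,j)\in\{0,\dots,M\}$
to each pair $i<j$ in $P$, in such a way that
\begin{equation}\label{eq:table}
  d(i,k)=\tr{d(i,j)+d(j,k)}\qquad\text{for all } i<j<k\text{ in }P .
\end{equation}
A table is determined by its values on consecutive colors, so there are at most
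$(M+1)^{K-1}$ tables on $P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A state of $\AV$ is a state $(P,\In,\Out,E)$ of $\AW$ together with a table $d$
on $P$. This makes at most $9^K(M+1)^{K-1}\leq M^{5K}$ states. On the first
component, $\AV$ moves and accepts as $\AW$ does. The tables are guessed,
subject to two rules.
\begin{itemize}
\item[(R1)] The tables at a node and at a child agree on each pair of vertices
  that lies in both bags.
\item[(R2)] At a node $\Add{i}{j}{I}$ with $i,j\in P$, we have $d(i,j)\in I$.
\end{itemize}
In terms of colors, (R1) says that $\mathsf{Add}$ keeps the table,
$\mathsf{Rename}$ renames it, $\mathsf{Forget}$ restricts it, and $\oplus$
chooses any table extending those of its two arguments. Leaves have the empty
table.

By Lemma~\ref{lem:word}, it remains to show that a well-formed term $\tau$ has
tables obeying (R1) and (R2) if and only if $\sem\tau$ is realizable. By
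Lemma~\ref{lem:order}, the colors in each bag are ordered like their vertices,
so we may index a table by the pairs $u<v$ of its bag.

\smallskip\noindent$(\Leftarrow)$
Take an integer realization $\ts$, which exists by Lemma~\ref{lem:int}. In
every bag, put
\begin{equation}\label{eq:true}
  d(u,v)=\tr{\ts(v)-\ts(u)} .
\end{equation}
Then (R1) is clear, while \eqref{eq:table} and (R2) follow from
\eqref{eq:trunc}.

\smallskip\noindent$(\Rightarrow)$
Suppose that tables are given. If $u<v$ share a bag, then by (B1) and (R1) all
tables containing this pair give it the same value $d(u,v)$. By (B2), this
applies to every edge. Give the first vertex the time-stamp $0$, and put
\[
  \ts(v)=\ts(u)+d(u,v)\qquad\text{whenever } u\to v .
\]
The map $\ts$ is non-decreasing. We claim that \eqref{eq:true} holds for all
$u<v$ that share a bag, and argue by induction on the length of the path from
$u$ to $v$. If $u\to v$, the claim holds by definition, since $d(u,v)\leq M$.
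Otherwise, Lemma~\ref{lem:triangle} gives a bag containing $u$, $v$ and some
$w$ with $u<w<v$. By \eqref{eq:table}, the induction hypothesis and
\eqref{eq:trunc},
\begin{align*}
  d(u,v)&=\tr{d(u,w)+d(w,v)}\\
        &=\tr{\tr{\ts(w)-\ts(u)}+\tr{\ts(v)-\ts(w)}}
         =\tr{\ts(v)-\ts(u)} .
\end{align*}
This proves the claim. If now $u\con^I v$, then $d(u,v)\in I$ by (R2), and so
$\ts(v)-\ts(u)\in I$ by \eqref{eq:true} and \eqref{eq:trunc}. Hence $\ts$ is a
realization.
\end{proof}

This completes the proof of the main theorem. A state records the number
$|P\setminus\In|$ of maximal $\to$-paths built so far. Hence a bound on
split-width can be imposed by restricting the automaton, just as in
\cite[Corollary~4.6]{AGK18}.

\section{Strict constraints and timed systems}

We add two complements, neither of which is used above.

\subsection{Open and half-open intervals}

The intervals in~\cite{AGK18} are closed. To remove this restriction, we also
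guess the order of fractional parts, as in the region
construction~\cite{AD94}. These orders are patched together along the tree in
the usual way (see, e.g.,~\cite{HLR13}).

\begin{proposition}
If $\cI$ also contains the open and half-open intervals with the same
endpoints, then Theorem~\ref{thm:main} holds with $(KM)^{O(K)}$ states.
\end{proposition}

\begin{proof}
Write $\ts=g+f$, where $g$ is integer-valued and $0\leq f<1$. When
$g(u)\leq g(v)$, whether $\ts(v)-\ts(u)\in I$ depends only on $\tr{g(v)-g(u)}$
and on the sign of $f(v)-f(u)$. Indeed, if the truncated value is $M$, then the
difference exceeds $M-1$. Otherwise these data place it at a known integer or
strictly between two known consecutive integers. Add to each state a total
preorder on $P$, also subject to (R1); there are at most $K^K$ choices. Replace
(R2) by the test just described, reading the sign from the preorder. Apply this
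test also to each $\to$-edge, with $I=[0,\infty)$.

A realization gives a run, with tables taken from $g$ and preorders from $f$.
Conversely, take an accepting run. The proof of \eqref{eq:true} does not use
(R2), so it gives a non-decreasing integer map $g$ inducing all the tables. We
choose $f\colon V\to(0,1)$ inducing all the preorders, starting with the bag of
the root and moving down. The bag of a child has at most one vertex outside the
bag of its parent. By (B1) this vertex has no value yet, and it can be placed
as required because $(0,1)$ is dense and has no least or greatest element. The
tests now say that $g+f$ is a realization.
\end{proof}

\subsection{Emptiness for timed multi-stack pushdown systems}

In~\cite{AGK18}, Theorem~\ref{thm:main} is combined with width bounds and a
second tree automaton to decide emptiness for three models with closed
intervals. For completeness, we note that these complexity bounds follow
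directly from rounding and \eqref{eq:trunc}. The argument is in the spirit
of~\cite{AAS12b,AGKR20,LMP10}, and we claim no novelty for it.

Consider a system with a finite set $S$ of states, a finite set $X$ of clocks,
and $n$ stacks whose symbols age with time. A transition tests a conjunction of
guards $x\in I$, resets some clocks, and performs at most one stack operation.
This operation either pushes a symbol with age $0$, or pops a given symbol
provided that its age lies in a given interval. All intervals are closed, with
finite endpoints in $\{0,\dots,M-1\}$. An accepting run starts in the initial
state with zero clocks and empty stacks, and ends in a final state with empty
stacks. A \emph{context} of stack $p$ is a possibly empty segment of a run that
touches no other stack. A \emph{round} is a sequence of contexts of the stacks
$1,\dots,n$, in this order. Timed automata are the case $n=0$, and timed
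pushdown automata are the case of one stack and one round.

\begin{theorem}[\cite{AD94,AAS12a,AGK18}]
Emptiness is in \textsc{PSpace} for timed automata. It is in \textsc{ExpTime}
for timed pushdown automata, and for timed multi-stack systems restricted to
$k$ rounds, with $k$ given in unary.
\end{theorem}

\begin{proof}
Clock values and ages are differences of time-stamps, so integer delays suffice
as in Lemma~\ref{lem:int}. We simulate the system by an untimed one. Its
control state holds a state of $S$, the truncated value of each clock, and the
truncated age of the top symbol of each stack. (Think of an empty stack as
holding a marker pushed at time $0$.) This makes $N=|S|(M+1)^{|X|+n}$ control
states.

A unit delay replaces each number $t$ in the control state by $\tr{t+1}$.
Guards and resets are applied to the truncated clocks. To push $c$ when the top
age is $e$, push $(c,e)$ and set the top age to $0$. To pop $(c,e)$ when the
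top age is $t$, test $t$ against the interval and set the top age to
$\tr{e+t}$. The age of the uncovered symbol is its age when it was covered plus
the age of the popped symbol, so the simulation is exact by \eqref{eq:trunc}.

For $n=0$, we are left with reachability in a graph whose vertices have
descriptions of polynomial size, and a path can be guessed in polynomial space.
For $n\geq1$, enumerate the at most $N^{kn+1}$ choices of control states at the
borders of the $kn$ contexts, the first being initial and the last final. Once
these are fixed, the stacks do not interact. A run exists exactly when, for
each $p$, the $k$ contexts of stack $p$ can be executed in order between their
prescribed states, beginning and ending with that stack empty. This is
non-emptiness of an ordinary pushdown automaton with $kN$ states, which jumps
from the prescribed last state of each of these contexts to the prescribed
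first state of the next. Pushdown non-emptiness is decidable in polynomial
time, so the total time is exponential, even with constants in binary.
\end{proof}

\section{Conclusion}

Realizability can be checked on tree terms because truncated distances that add
up within every bag add up along the whole word. The induction behind this uses
only that the values form a finite monoid. It would be interesting to apply it
to other quantities that accumulate along a run, such as bounded costs. We also
leave open whether the factor $K^{O(K)}$ for strict constraints can be avoided.

\end{document}
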